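\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TET}{\Theta_X}
\newcommand{\OM}{\Omega_X}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\hspace{0.5em}}
\makeatother

\title{\bf THE BRIDGELAND INSTABILITY REGION OF THE TANGENT BUNDLE OF SURFACES OF POSITIVE INDEX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
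\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective surface with $K_X$ ample, $K_X^2>2c_2(X)$ and $H^1(\TET)\neq0$. Reider showed that $\TET[1]$ is Bridgeland unstable on a part of a certain half-disc of stability conditions. We prove instability on the whole half-disc, for every polarization, and show by examples that this is optimal. When $c_2(X)/K_X^2<3/8$ and the polarization is canonical, the instability region is strictly larger, and we determine it exactly in terms of curves on $X$. In this range the rank three alternative in Reider's structure theorem for $H^1(\TET)$ never occurs; rank three does occur at the ratio $3/8$. On a ball quotient $\TET[1]$ is stable everywhere to the right of its vertical wall.
\end{abstract}

\tableofcontents

\section{Main problem and basic idea}

Throughout, $X$ is a smooth complex projective surface with $K_X$ ample and of positive index:
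$$
\tau_X=K_X^2-2c_2(X)>0 .
$$
Its tangent and cotangent bundles are $\TET$ and $\OM$, and $\alpha_X=c_2(X)/K_X^2$. We ask for which Bridgeland stability conditions the object $\TET[1]$ is unstable, and what its Harder--Narasimhan (HN) filtration looks like.

\medskip\noindent
{\bf 1.1. The half-discs.} A polarization is an ample $\QQ$-divisor class $H$. The half-plane of stability conditions $(cH,bH)$, $c>0$, depends only on the ray of $H$. We therefore {\it normalize $H$ by $H^2=K_X\cdot H$} and put
$$
t=\frac{\tau_X}{H^2}.
$$
The Hodge index theorem and the Bogomolov--Miyaoka--Yau inequality give $0<t\le 1-2\alpha_X\le\frac13$. For $H=K_X$ we have $t=1-2\alpha_X$, so $t>\frac14$ then means $\alpha_X<\frac38$.

We work to the right of the vertical wall of $\TET[1]$, in $\Pi^+_H=\{(b,c)\mid b>-\frac12,\ c>0\}$. Set
$$
s(b,c)=\frac{t-2(b^2+c^2)}{1+2b},\qquad U_H(s)=\{(b,c)\in\Pi_H^+\mid s(b,c)>s\}.
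$$
The level curves of $s(b,c)$ are the numerical walls of $\TET[1]$. When nonempty, $U_H(s)$ is the half-disc
$$
\Big(b+\frac s2\Big)^2+c^2<\frac{s^2-2s+2t}{4},
$$
which grows as $s$ decreases. The half-disc $D_H=U_H(t)$ has diameter $[-t,0]$.

Suppose that $H^1(\TET)\ne0$ and that $\TET$ is $H$-stable. Reider \cite[Theorem 1.1]{R} proved that $\TET[1]$ is unstable on the part of $D_H$ lying in some strip $-\varepsilon<b<0$. For $H=K_X$, $\alpha_X<\frac38$ and $b$ near $0$, he showed that the proper terms of the HN filtration are sheaves and that the corresponding quotients reduce to sheaves of rank $2$ or $3$ \cite[Theorem 1.3]{R}. These two ranks lead to his description of $H^1(\TET)$ by ``categorical ramified coverings'' and ``categorical immersions into a $3$-fold'' \cite[Theorems 1.4 and 8.1]{R}.

\medskip\noindent
{\bf 1.2. Subobjects as Higgs sheaves.} A destabilizing quotient of $\TET[1]$ dualizes to a morphism of sheaves $G\to\OM$, where $G$ may have large rank. Such a morphism is a Higgs field on $G\oplus\OO_X$. Simpson's inequality for this Higgs sheaf gains one unit of rank over Bogomolov's inequality for $G$, and this gain turns out to be sharp. The device is Simpson's for $G=\OM$ \cite{Si}; for subsheaves of $\OM$ see Langer \cite{La}.

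\medskip\noindent
{\bf 1.3. Main results of the paper.} Define
$$
\rho(t)=\begin{cases}t,&0<t\le\frac14,\\[2pt] \frac14\big(1-\sqrt{12t-3}\,\big),&\frac14\le t\le\frac13 .\end{cases}
$$

\begin{thm}\label{th:region}
Assume $H^1(\TET)\neq0$. For every polarization $H$, the object $\TET[1]$ belongs to the heart and is unstable at every point of $U_H(\rho(t))$. This half-disc equals $D_H$ if $t\le\frac14$ and strictly contains $D_H$ if $t>\frac14$.
\end{thm}

For $t>\frac14$ the region can be found exactly. Put
$$
s_H=\inf\Big\{\frac{2ch_2(T)}{c_1(T)\cdot H}\ \Big|\ T\text{ a torsion quotient sheaf of }\OM,\ \ 0<c_1(T)\cdot H\le\tfrac14H^2\Big\},
$$
with $\inf\emptyset=+\infty$. This number depends only on the restrictions of $\OM$ to effective divisors of small degree. We also need the set
$$
\Xi_H=U_H(2t-\tfrac14)\cap\{c<1-3t\}.
$$
The half-disc $U_H(2t-\frac14)$ has diameter $[-\frac14,\frac12-2t]$. So $\Xi_H$ lies inside $D_H$, stays away from the axis $b=0$, and is empty for $t=\frac13$.

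\begin{thm}\label{th:exact}
Assume $t>\frac14$.

1) At a point of $\Pi_H^+\setminus\Xi_H$, the object $\TET[1]$ is stable if $s(b,c)<s_H$, semistable if $s(b,c)=s_H$, and unstable if $s(b,c)>s_H$.

2) If $H^1(\TET)\ne0$, then the locus in $\Pi^+_H$ where $\TET[1]$ is unstable is exactly $U_H(s_H)$, and $s_H\le\rho(t)$. If in addition $3c_2(X)-K_X^2<(K_X^2)^{1/2}-2$, then $s_{K_X}\le0$.

3) If $K_X^2=3c_2(X)$, then $\TET[1]$ is stable at every point of $\Pi^+_{K_X}$.
\end{thm}

At a point where $\TET[1]$ is unstable, write its HN filtration as
$$
\TET[1]=E_n\supset E_{n-1}\supset\dots\supset E_0=0,\qquad F_k[1]=\TET[1]/E_k .
$$
The first two parts of the next theorem hold in the whole range of positive index.

\begin{thm}\label{th:HN}
Assume that $\TET$ is $H$-semistable, as it is if $H=K_X$ or $t>\frac14$. Let $\TET[1]$ be unstable at $(b,c)\in\Pi_H^+$ and let $1\le k\le n-1$.

1) $E_k$ is a sheaf, $F_k$ is locally free, and there is an exact sequence $0\to\TET\to F_k\to E_k\to0$.

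2) $(\rk F_{n-1}+1)\,(t+2\min(b,0))\le1$. In particular, if $H=K_X$ and $b$ is near $0$, then $\rk F_{n-1}\le 2c_2(X)/\tau_X$.

3) If $t>\frac14$ and $(b,c)\notin\Xi_H$, then $F_{n-1}$ is $H$-stable of rank $2$, and $E_{n-1}$ is a sheaf of pure dimension one with $c_1(E_{n-1})\cdot H<\frac14H^2$. Moreover $\rk E_k<1/(8c)$.
\end{thm}

Thus, for $H=K_X$ and $b$ near $0$, the last factor has rank $2$ or $3$ as soon as $\alpha_X<\frac25$, and rank $2$ if $\alpha_X<\frac38$.

\begin{cor}\label{cor:H1}
Assume $\alpha_X<\frac38$ and $H^1(\TET)\ne0$. There is an exact sequence $0\to\TET\to Q\to S\to0$ in which $Q$ is torsion free and $K_X$-stable of rank $2$, $S$ is a globally generated torsion sheaf, $H^0(S)\cong H^1(\TET)$, and
$$
c_1(S)\cdot K_X\le\rho(1-2\alpha_X)\,K_X^2<2(3c_2(X)-K_X^2).
$$
The rank $3$ case of \cite[Theorem 8.1]{R} does not occur.
\end{cor}

In the notation of \cite{R}, the last assertion says that $H^1(\TET)^0=H^1(\TET)$. Hence the hypothesis $\dim H^1(\TET)/H^1(\TET)^0\ge2$ of \cite[Theorem 1.5]{R} is never satisfied.

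\begin{thm}\label{th:sharp}
1) There is a surface $X$ with $\alpha_X=\frac38$ and $H^1(\TET)\ne0$ having the following properties. For every rational $\lambda\in(0,1]$ it has a polarization $H$ with $t=\lambda/(1+\lambda)^2$ such that $\TET$ is $H$-stable and the unstable locus of $\TET[1]$ in $\Pi_H^+$ is exactly $D_H$. For $H=K_X$ one has $\rk F_{n-1}=3$ at all points of $D_H$ with $b$ near $0$.

2) There is a sequence of surfaces with $H^1(\TET)\neq0$, $3c_2(X)-K_X^2$ constant, $K_X^2\to\infty$ and $s_{K_X}=0$.

3) There are $\varepsilon>0$ and a sequence of surfaces with $H^1(\TET)\ne0$, $\alpha_X\to\frac13$ and $s_{K_X}\ge\varepsilon\rho(1-2\alpha_X)>0$.
\end{thm}

So Theorem \ref{th:region} is optimal for a dense set of $t\in(0,\frac14]$, and the threshold $t>\frac14$ in Theorem \ref{th:HN}, 3) is sharp. The bound $s_{K_X}\le0$ in Theorem \ref{th:exact} is attained, and it fails without the extra hypothesis. As $t\to\frac13$, the function $\rho$ is optimal up to a constant factor. We do not determine the best function of $t$ alone on $(\frac14,\frac13)$, nor the exact rank of $F_{n-1}$ inside $\Xi_H$.

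\medskip\noindent
{\bf 1.4. Related work.} The study of $H^1(\TET)$ through the slope stability of extensions goes back to \cite{R05}; see \cite{BZ} for recent results in Picard rank one.

Collins, Lo, Shi and Yau \cite[Question 2]{CLSY} ask for which $c$ the bundle $\OM$ is stable at $(cK_X,0)$. For $\tau_X\ge0$ they prove semistability above an explicit bound on $c$ which grows with $K_X^2$. They obtain all $c>0$ for the fake projective planes and the Cartwright--Steger surface. By duality, Theorem \ref{th:exact} shows that for $\alpha_X<\frac38$ semistability holds exactly when $2c^2\ge t-s_{K_X}$, and it gives stability for all $c>0$ on every compact ball quotient.

Lemma \ref{lem:position} below is a Lorentzian partial-sum estimate. M\"akel\"a \cite{Mk} uses an estimate of this kind in his work on the conjecture of Arcara and Miles \cite{AM} about line bundles. The examples are built from constructions of Deligne--Mostow \cite{DM}, Deraux \cite{De}, Hirzebruch \cite{Hi} and Sommese \cite{So}.

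\medskip\noindent
{\bf 1.5. Organization of the paper.} The tools are collected in \S2 and \S3. In \S4 we study the HN filtration for all $t>0$, and in \S5 for $t>\frac14$. The consequences of $H^1(\TET)\ne0$ are drawn in \S6. The examples are in \S7.

\section{Basics on sheaves and Higgs sheaves}

{\bf 2.1.} In this section $H$ need not be normalized. For a sheaf or complex $E$ put
$$
r(E)=ch_0(E),\qquad d(E)=\frac{ch_1(E)\cdot H}{H^2},\qquad e(E)=\frac{2ch_2(E)}{H^2},\qquad \mu(E)=\frac{d(E)}{r(E)} .
$$
For normalized $H$, the bundle $\OM$ has $(r,d,e)=(2,1,t)$.

A {\it Higgs sheaf} is a torsion free sheaf $A$ with a map $\theta:A\to A\otimes\OM$ such that $\theta\wedge\theta=0$. Its slope stability, its slope HN filtration and its extreme slopes $\mu_{\min},\mu_{\max}$ are defined using $\theta$-invariant subsheaves. Ordinary torsion free sheaves are the case $\theta=0$. We use three known facts.
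\begin{itemize}
\item[(F1)] (Bogomolov; see \cite{Mi}.) A rank one subsheaf $L\subset\OM$ with $d(L)\ge0$ has $c_1(L)^2\le0$.
\item[(F2)] (Miyaoka \cite{Mi2}.) $\mu_{\min}(\OM)\ge0$.
\item[(F3)] (Simpson \cite{Si}; see also \cite{La}.) A slope semistable Higgs sheaf $A$ satisfies $2r(A)\,ch_2(A)\le c_1(A)^2$. In particular $r(A)e(A)\le d(A)^2$.
\end{itemize}

Given $\varphi:G\to\OM$ with $G$ torsion free, define the Higgs sheaf
$$
\widehat G=G\oplus\OO_X,\qquad \theta(g,f)=(0,\varphi(g)).
$$
The involution $(g,f)\mapsto(g,-f)$ changes the sign of $\theta$, so it preserves the HN filtration of $\widehat G$. The terms of this filtration are saturated and $\theta$-invariant. Hence each of them has one of the forms
\begin{equation}\label{graded}
G'\oplus0\ \text{ with }G'\subset\ker\varphi,\qquad\qquad G'\oplus\OO_X\ \text{ with }G'\subset G .
\end{equation}

The next lemma is a form of Miyaoka's inequality \cite[Remark 4.18]{Mi1}.

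\begin{lem}\label{lem:rk2}
Let $G\subset\OM$ have rank $2$ and $\mu_{\min}(G)\ge0$. Then $e(G)\le d(G)^2/3$. If $G$ is not slope stable, then $e(G)\le\mu_{\min}(G)^2\le d(G)^2/4$.
\end{lem}

\begin{proof}
If $G$ is not stable, there is an exact sequence $0\to L\to G\to M\to0$ with $L,M$ torsion free of rank one and $d(L)\ge d(M)=\mu_{\min}(G)$. Then $e(L)\le0$ by (F1), and $e(M)\le d(M)^2$.

If $G$ is stable, a nonzero proper saturated subsheaf of $\widehat G$ of the form \eqref{graded} has slope at most $d(G)/4\le\mu(\widehat G)$. So $\widehat G$ is semistable, and (F3) applies.
\end{proof}

Taking $G=\OM$ and $H$ normalized, we get from (F2):
\begin{equation}\label{unst}
\text{if $\OM$ is not $H$-stable, then }\ \sqrt t\le\mu_{\min}(\OM)\le\tfrac12 .
\end{equation}
So $\OM$ is $H$-stable when $t>\frac14$. It is always $K_X$-stable \cite[Lemma 2.3]{R}. We also note that if $G\subset G^+$ are both of rank $2$, and $G^+$ is semistable with $d(G^+)=1$, then
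\begin{equation}\label{mumin}
\mu_{\min}(G)=d(G)-\mu_{\max}(G)\ge\tfrac12-d(G^+/G).
\end{equation}

\medskip\noindent
{\bf 2.2.} Fix real numbers $p<q$ and put $R=(q-p)/2$. Define
$$
\ell(E)=e(E)-(p+q)\,d(E)+pq\,r(E),\qquad v(E)=\frac{c_1(E)}{r(E)}-\frac{p+q}2H,
$$
$$
\CC=\{v\in NS(X)_\RR\mid v\cdot H>0,\ v^2\ge R^2H^2\}.
$$
The function $\ell$ is additive in exact sequences. By the Hodge index theorem, $v\cdot v'\ge(v^2v'^2)^{1/2}$ for $v,v'\in\CC$. So $\CC$ is closed under addition.

Write $c_1(A)/r(A)=\mu H+\eta$ with $\eta\cdot H=0$, and put $|\eta|^2=-\eta^2/H^2\ge0$. For a semistable Higgs sheaf $A$, (F3) reads
\begin{equation}\label{BG}
\ell(A)\le r(A)\big((\mu-p)(\mu-q)-|\eta|^2\big).
\end{equation}

\begin{lem}\label{lem:position}
Let $A\ne0$ be a Higgs sheaf with slope HN filtration $0=A_0\subset\dots\subset A_m=A$.

a) If $\mu_{\min}(A)>p$ and $\ell(A/A_i)\ge0$ for all $i$, then $\mu_{\min}(A)\ge q$ and $v(A)\in\CC$. If moreover $\ell(A)>0$, then $v(A)^2>R^2H^2$ and $\mu(A)>q$.

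b) If $\mu_{\max}(A)<q$ and $\ell(A_i)\ge0$ for all $i$, then $\mu_{\max}(A)\le p$ and $-v(A)\in\CC$.
\end{lem}

\begin{proof}
Let $r_i,\mu_i,\eta_i,\ell_i$ be the invariants of $A_i/A_{i-1}$, and $r,\mu,\eta$ those of $A$.

a) From $\ell_m\ge0$, $\mu_m>p$ and \eqref{BG} we get $\mu_m\ge q$. The weights $1/(\mu_i-p)$ are positive and increasing, and all tail sums of the $\ell_i$ are nonnegative. Summation by parts, \eqref{BG} and the Cauchy--Schwarz inequality give
$$
\frac{\ell(A)}{\mu_1-p}\le\sum_i\frac{\ell_i}{\mu_i-p}\le\sum_ir_i(\mu_i-q)-\sum_i\frac{r_i|\eta_i|^2}{\mu_i-p}\le r(\mu-q)-\frac{r|\eta|^2}{\mu-p}.
$$
The assertions follow, since $v(A)^2/H^2-R^2=(\mu-p)(\mu-q)-|\eta|^2$.

b) From $\ell_1\ge0$ we get $\mu_1\le p$. The decreasing weights $1/(q-\mu_i)$ give in the same way $0\le r(p-\mu)-r|\eta|^2/(q-\mu)$.
\end{proof}

\section{Preliminaries on Bridgeland stability}

{\bf 3.1. Extremal subobjects.} We recall the stability condition $(cH,\beta H)$; see \cite{AB,MS}. Let $\TT_\beta$ consist of the sheaves whose nonzero torsion free quotients have slope $>\beta$. Let $\FF_\beta$ consist of the torsion free sheaves with $\mu_{\max}\le\beta$. The heart is $\AC_\beta=\langle\FF_\beta[1],\TT_\beta\rangle$, and the central charge divided by $H^2$ is
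$$
-\tfrac12\big(e-2\beta d+(\beta^2-c^2)r\big)+ic\,(d-\beta r).
$$
So the phase on $\AC_\beta$ is an increasing function of
$$
\nu=\frac{e-(\beta^2+c^2)r}{d-\beta r}.
$$
To a real number $s$ we attach the numbers $p<\beta<q$ determined by
$$
p+q=s,\qquad(\beta-p)(q-\beta)=c^2,
$$
together with the corresponding $\ell,v,\CC$ of {\bf 2.2}. Thus $(\beta,c)$ lies on the semicircle with diameter $[p,q]$, and $2c\le q-p$. When $d-\beta r>0$ we have $\ell=(d-\beta r)(\nu-s)$.

Let $E\in\TT_\beta$ be torsion free. By the cohomology sequence, its subobjects in $\AC_\beta$ are the maps of sheaves $G\to E$ with $G\in\TT_\beta$ and kernel in $\FF_\beta$. Such a $G$ is torsion free, so it has phase $<1$ if it is nonzero. Among the subobjects, $0$ included, $\ell$ attains its maximum at the term of the Bridgeland HN filtration of $E$ which collects the factors with $\nu\ge s$.

\begin{lem}\label{lem:max}
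Let $G\ne0$ maximize $\ell$ among the subobjects of $E$, and let $N$ be the kernel of the map of sheaves $G\to E$. Then Lemma \ref{lem:position}, a) applies to $G$, and Lemma \ref{lem:position}, b) applies to $N$ if $N\ne0$.
\end{lem}

\begin{proof}
We have $\mu_{\min}(G)>\beta>p$ and $\mu_{\max}(N)\le\beta<q$. Let $G'$ and $N'$ be terms of the slope HN filtrations of $G$ and $N$. Then $G'$ and $G/N'$ are subobjects of $E$. By maximality, $\ell(G/G')\ge0$ and $\ell(N')\ge0$.
\end{proof}

\noindent
{\bf 3.2. The half-disc $D_H$.} From now on $H$ is normalized.

\begin{lem}\label{lem:DH}
Let $(b,c)\in D_H$. Then $\TET[1]\in\AC_b$, and $\OO_X\in\AC_b$ is semistable of larger phase than $\TET[1]$. Hence the last HN factor of $\TET[1]$ receives no nonzero map from $\OO_X$. In particular $\TET[1]$ is unstable if $H^1(\TET)\ne0$.
\end{lem}

\begin{proof}
We have $-t<b<0$, and $\mu_{\min}(\OM)>t$ by \eqref{unst}. So $\TET\in\FF_b$ and $\OO_X\in\TT_b$.

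The semistability of $\OO_X$ is well known, and we recall the reason. Take $\beta=b$ and $s=\nu(\OO_X)$. Then $pq=\ell(\OO_X)=0$, so $q=0$. If $\OO_X$ were unstable, Lemma \ref{lem:max} would give a subobject $G$ with $\mu(G)>0$. This is impossible, because $G$ is an extension of an ideal sheaf by a sheaf in $\FF_b$.

Finally, on $D_H$ we have $\nu(\OO_X)=(b^2+c^2)/b>-t>-s(b,c)=\nu(\TET[1])$.
\end{proof}

\noindent
{\bf 3.3. Duality.} The functor $\mathbb D=R\mathcal Hom(-,\OO_X)[1]$ takes $(cH,\beta H)$-(semi)stable objects of phase $\phi\in(0,1)$ to $(cH,-\beta H)$-(semi)stable objects of phase $1-\phi$. This is the duality theorem of \cite{Mr}, tensored with $\OO_X(-K_X)$.

Assume that $\OM$ is $H$-semistable, let $(b,c)\in\Pi^+_H$, and put $\beta=-b$. Then
$$
\OM\in\TT_\beta,\qquad\mathbb D\,\OM=\TET[1],\qquad\nu(\OM)=s(b,c).
$$
Let $0=G_0\subset G_1\subset\dots\subset G_n=\OM$ be the HN filtration in $\AC_\beta$. Its factors have phases in $(0,1)$, so it dualizes to the HN filtration of $\TET[1]$ at $(b,c)$, with $F_k[1]=\mathbb DG_{n-k}$. As $\mathbb DG_j$ is a quotient of $\TET[1]$, its zeroth cohomology sheaf $\mathcal Ext^1(G_j,\OO_X)$ vanishes. Hence
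\begin{equation}\label{dual}
\text{the sheaves $G_j$ are locally free and }\ F_k=G_{n-k}^* .
\end{equation}

\section{The HN filtration of $\TET[1]$}\label{s:HN}

We keep the assumptions of {\bf 3.3}. Let $G\to\OM$ be a nonzero subobject in $\AC_\beta$ of maximal phase, for instance $G_1$. Let $N$ be the kernel of this map of sheaves, and write $r,d,e$ for the invariants of $G$.

Take $s=\nu(G)$. Then $G$ maximizes $\ell$, and $\ell(G)=0\ge\ell(\OM)$. Lemma \ref{lem:max} gives $\mu_{\min}(G)\ge q$ and $\mu_{\max}(N)\le p$. The image of $G$ is a nonzero subsheaf of $\OM$, so $q\le\frac12$. Thus
\begin{equation}\label{pq}
t\le p+q-2pq,\qquad 0<q\le\tfrac12 .
\end{equation}
The first inequality is $\ell(\OM)\le0$. It implies $q>0$, since its right side is negative when $p<q\le0$.

\begin{pro}\label{pro:onto}
The map $G\to\OM$ is generically surjective. Consequently $r\ge2$ and
\begin{equation}\label{dup}
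d\le1+(r-2)p\le r/2 .
\end{equation}
\end{pro}

\begin{proof}
Suppose that the image $L$ has rank one. Then $q\le d(L)\le\frac12$. By Lemma \ref{lem:max},
$$
c_1(L)-\frac{p+q}2H=r\,v(G)-(r-1)\,v(N)\in\CC,
$$
the last term being absent if $r=1$. Therefore
$$
c_1(L)^2/H^2\ge(p+q)\,d(L)-pq .
$$
The right side is affine in $d(L)$. It equals $q^2>0$ at $d(L)=q$, and by \eqref{pq} it is at least $t/2>0$ at $d(L)=\frac12$. So $c_1(L)^2>0$, contrary to (F1). Hence $N$ has rank $r-2$, and \eqref{dup} follows.
\end{proof}

Let $\lambda_1>\dots>\lambda_m$ and $r_1,\dots,r_m$ be the slopes and ranks of the HN factors of the Higgs sheaf $\widehat G$. All $\lambda_i$ are nonnegative, because $\mu_{\min}(G)>0$. Since $\ell(\widehat G)=\ell(\OO_X)=pq$, inequality \eqref{BG} gives
\begin{equation}\label{Higgs}
pq\le\sum_ir_i(\lambda_i-p)(\lambda_i-q).
\end{equation}

\begin{pro}\label{pro:Higgs}
If $p\le0$, then $(r+1)t\le d\le1$. If $p>0$, then $\lambda_i\ge q$ for all $i$, and the first term of the HN filtration of $\widehat G$ has the form $G'\oplus\OO_X$.
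\end{pro}

\begin{proof}
We first show that $\lambda_1>p$. Otherwise $0\le\lambda_i\le p$ for all $i$. Since $d\ge rq>rp$, inequality \eqref{Higgs} would give
$$
pq\le q\sum_ir_i(p-\lambda_i)=q\big((r+1)p-d\big)<pq .
$$
So the first term is not contained in $N$, and by \eqref{graded} it is $G'\oplus\OO_X$. If $m\ge2$, the last factor is then a quotient of $G$, and $\lambda_m\ge q$. This leaves two cases.

{\it Case 1: all $\lambda_i\ge q$.} Then $d\ge(r+1)q$. If $p\le0$, then \eqref{pq} gives $t\le q+p(1-2q)\le q$.

{\it Case 2: $m=1$ and $p<\lambda_1<q$.} Then \eqref{Higgs} forces $p<0$. By (F3), \eqref{dup} and \eqref{pq},
$$
\frac{d^2}{r+1}\ge e=(p+q)d-pq\,r\ge(p+q-2pq)\,d\ge td .
$$

In both cases $d\ge(r+1)t$ when $p\le0$, and then $d\le1$ by \eqref{dup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:HN}, 1) and 2)]
The map $G_1\to\OM$ is generically surjective and factors through every $G_j$ with $j\ge1$. By \eqref{dual}, the map $\TET\to F_k$ is an injection of locally free sheaves. Its cone $E_k$ is therefore its cokernel.

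Now take $G=G_1$ and put $\beta_+=\max(\beta,0)$. If $p>0$, then $p<\beta$ and $q\ge t-p>t-\beta$. So Proposition \ref{pro:Higgs} and \eqref{dup} give in all cases
\begin{equation}\label{dlow}
(r+1)(t-\beta_+)\le d\le1+(r+1)\beta_+ .
\end{equation}
Hence $(r+1)(t-2\beta_+)\le1$. As $r$ is an integer, $r\le1/t-1$ for small $\beta_+$. For $H=K_X$ this bound is $2c_2(X)/\tau_X$.
\end{proof}

\section{Polarizations with $t>\frac14$}

In this section $t>\frac14$, so $\OM$ is $H$-stable. We keep the notation of \S\ref{s:HN}.

\begin{pro}\label{pro:rk2}
If $(b,c)\notin\Xi_H$, then $r=2$ and $d>\frac34$. Thus $G$ is a subsheaf of $\OM$, and $\OM/G$ is a torsion sheaf with $d(\OM/G)<\frac14$.
\end{pro}

\begin{proof}
For $p\le0$ this follows at once from Proposition \ref{pro:Higgs}. Let $p>0$, and suppose that either $r\ge3$, or $r=2$ and $d\le\frac34$. We show that $(b,c)\in\Xi_H$.

Put $w=d-(r+1)q=\sum_ir_i(\lambda_i-q)$. We claim that
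\begin{equation}\label{w}
0\le w\le1+p-4q,\qquad\lambda_1\le\tfrac13(1+p-q).
\end{equation}
Proposition \ref{pro:Higgs} gives $w\ge0$. If $r\ge3$, then \eqref{dup} gives
$$
w\le1-3q-(r-2)(q-p)\le1+p-4q .
$$
If $r=2$ and $d\le\frac34$, then $q\le\frac14$ and $w\le\frac34-3q\le1+p-4q$.

For the bound on $\lambda_1$, consider the first term $G'\oplus\OO_X$. Its slope is positive, so $r_1\ge2$. If $r_1\ge3$, then $\lambda_1\le q+w/3$, which suffices. If $r_1=2$, then $G'$ has rank one and $d(G')=2\lambda_1>p$. So $G'$ is not contained in $N$ and embeds in $\OM$. Hence $q\le\lambda_1\le\frac14$, and $\frac14\le\frac13(1+p-q)$. This proves \eqref{w}.

By \eqref{Higgs} we have $pq\le(\lambda_1-p)w$. With \eqref{w} this becomes
\begin{equation}\label{key}
3pq\le(1+p-4q)(1-2p-q),
\end{equation}
where both factors are nonnegative. If $q\ge\frac14$, the first factor is at most $p$ and the second is less than $3q$, which contradicts \eqref{key}. So $q<\frac14$. Then \eqref{pq} gives $t<\frac14+\frac p2$, that is, $p>2t-\frac12$. The point $(b,c)$ lies on the semicircle with diameter $[-q,-p]\subset(-\frac14,\frac12-2t)$. Hence it lies in $U_H(2t-\frac14)$.

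Finally, expanding both sides shows that \eqref{key} is equivalent to
$$
(q-p)(2-2p-4q)\le1-3(p+q-2pq).
$$
The right side is at most $1-3t$, and $2-2p-4q>\frac12$. So $c\le(q-p)/2<1-3t$.
\end{proof}

To go back from torsion sheaves to destabilizing sequences we need an estimate. With $u=1+2b>0$,
\begin{equation}\label{716}
s(b,c)<1-\frac u2-\frac{1-2t}{2u}\le1-\sqrt{1-2t}\le1-\frac1{\sqrt3}<\frac7{16}.
\end{equation}

\begin{lem}\label{lem:stable}
Let $T$ be a torsion quotient of $\OM$ with $x=d(T)\le\frac14$, and let $G_T\subset\OM$ be the kernel. Then $t-e(T)\le(1-x)^2/3$. If $e(T)\le\frac7{16}x$, then $G_T$ is $H$-stable.
\end{lem}

\begin{proof}
By \eqref{mumin}, Lemma \ref{lem:rk2} applies to $G_T$. This gives the first assertion. It also gives the second, because then $e(G_T)>\frac14-\frac7{16}x\ge\frac14(1-x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}, 1) and 3)]
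By duality we may work with $\OM$ at $(cH,\beta H)$. In this proof $p,q,\ell$ are attached to $s=s(b,c)$, so that $\ell(\OM)=0$.

Suppose that $s>s_H$. Choose $T$ with $0<d(T)\le\frac14$ and $e(T)<s\,d(T)$. By \eqref{716} and Lemma \ref{lem:stable}, the sheaf $G_T$ is stable, of slope $\mu\ge\frac38>\frac s2>p$. Since $\ell(G_T)=-\ell(T)>0$, inequality \eqref{BG} gives $\mu>q>\beta$. So $G_T$ lies in $\TT_\beta$ and destabilizes $\OM$. This argument is valid at every point of $\Pi^+_H$.

Conversely, let $(b,c)\notin\Xi_H$ and suppose that $\OM$ is not stable. Then it has a proper nonzero subobject $G$ of maximal phase. By Proposition \ref{pro:rk2}, $T=\OM/G$ is a nonzero torsion sheaf with $d(T)<\frac14$. Since $\ell(G)\ge0$,
\begin{equation}\label{eT}
e(T)\le s(b,c)\,d(T),
\end{equation}
with strict inequality if $\OM$ is unstable. A nonzero sheaf of finite length has $e>0$, so $d(T)>0$. Hence $s_H\le s(b,c)$, strictly if $\OM$ is unstable. This proves 1).

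For 3), take $H=K_X$. Then $t=\frac13$ and $\Xi_H=\emptyset$. For every $T$ in the definition of $s_H$, Lemma \ref{lem:stable} gives $e(T)\ge x(2-x)/3\ge\frac7{12}x$. So $s_H\ge\frac7{12}$, and we conclude by 1) and \eqref{716}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:HN}, 3)]
By Proposition \ref{pro:rk2}, $G_1$ has rank $2$ and $d(G_1)>\frac34$. It is stable by \eqref{eT}, \eqref{716} and Lemma \ref{lem:stable}. So $F_{n-1}=G_1^*$ is stable. The sheaf $E_{n-1}$ is the cokernel of an injection between bundles of the same rank. Hence it has pure dimension one, and $d(E_{n-1})=1-d(G_1)<\frac14$.

Let $j=n-k$ and attach $p,q,\ell$ to $s=\nu(G_j/G_{j-1})$. Then $G_j$ maximizes $\ell$. Both $G_j/G_1$ and the kernel of $G_j\to\OM$ have rank $\rk E_k$, so Lemma \ref{lem:max} gives
$$
d(G_1)+q\,\rk E_k\le d(G_j)\le1+p\,\rk E_k .
$$
Therefore $2c\,\rk E_k\le(q-p)\rk E_k<\frac14$.
\end{proof}

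\section{$H^1(\TET)$ for polarizations with $t>\frac14$}

Assume $t>\frac14$ and $H^1(\TET)\ne0$, and choose a point of $D_H\setminus\Xi_H$. By Lemma \ref{lem:DH}, the object $\TET[1]$ is unstable there and
$$
H^1(F_{n-1})=\operatorname{Hom}(\OO_X,F_{n-1}[1])=0 .
$$
The bundle $F_{n-1}$ is stable of slope $<-\frac38$, so $H^0(F_{n-1})=0$ as well. Hence $H^0(E_{n-1})\cong H^1(\TET)$.

\begin{pro}\label{pro:S}
Let $S\subset E_{n-1}$ be a nonzero globally generated subsheaf, and let $Q\subset F_{n-1}$ be its preimage. Then $Q$ is $H$-stable and
$$
s_H\le-\frac{e(S)}{d(S)}\le d(S)\le\rho(t).
$$
\end{pro}

\begin{proof}
Put $y=d(S)$. By Theorem \ref{th:HN}, 3), we have $0<y<\frac14$. The kernel $P$ of $H^0(S)\otimes\OO_X\to S$ has $d(P)=-y$, and all its HN slopes are $\le0$. Applying (F3) to its HN factors gives $-e(S)=e(P)\le y^2$.

The dual $Q^*$ is a subsheaf of $\OM$ with $e(Q^*)=e(Q^{**})\ge t+e(S)$. So $T=\OM/Q^*$ satisfies
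$$
d(T)=y,\qquad e(T)\le-e(S)\le y^2 .
$$
This gives the first two inequalities. By Lemma \ref{lem:stable}, $Q^*$ is stable, hence so is $Q$, and $t-y^2\le(1-y)^2/3$. The last inequality reads $4y^2-2y+1-3t\ge0$. Since $y<\frac14$, it follows that $y\le\rho(t)$.
\end{proof}

For $H=K_X$, the number $\rho=\rho(t)<\frac14$ satisfies
\begin{equation}\label{rho}
\rho(1-2\rho)=\frac{1-3t}2=\frac{3c_2(X)-K_X^2}{K_X^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:exact}, 2) and Theorem \ref{th:region}]
Proposition \ref{pro:S} gives $s_H\le\rho(t)<t$. Thus $\Xi_H\subset D_H\subset U_H(s_H)$. By Lemma \ref{lem:DH} and Theorem \ref{th:exact}, 1), the unstable locus is $U_H(s_H)$.

Now let $H=K_X$ and $3c_2(X)-K_X^2<(K_X^2)^{1/2}-2$. With $z=(K_X^2)^{-1/2}$, formula \eqref{rho} turns this into $\rho(1-2\rho)<z(1-2z)$. The function $z(1-2z)$ increases on $[0,\frac14]$, so $\rho<z$. A nonzero section of the pure sheaf $E_{n-1}$ generates a subsheaf $S=\OO_D$, where $D$ is an effective divisor. Proposition \ref{pro:S} gives
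$$
s_{K_X}\le\frac{D^2}{K_X\cdot D},\qquad D^2\le\frac{(K_X\cdot D)^2}{K_X^2}\le\rho^2K_X^2<1 .
$$
As $D^2$ is an integer, $s_{K_X}\le0$.

Theorem \ref{th:region} follows from $s_H\le\rho(t)$ if $t>\frac14$, and from Lemma \ref{lem:DH} if $t\le\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H1}]
Take $H=K_X$ and let $S$ be generated by all the sections of $E_{n-1}$. Proposition \ref{pro:S} and \eqref{rho} give the first assertion.

Let $F_X$ be the universal extension of $H^1(\TET)\otimes\OO_X$ by $\TET$. In the rank $3$ case of \cite[Theorem 8.1]{R} there is an exact sequence $0\to F'_X\to F_X\to Q'_X\to0$ in which $Q_X'$ is stable of rank $3$, and $F'_X$ is a subsheaf of a trivial bundle with $d(F'_X)\ge-(1-3t)>-\frac14$. Then $\mu_{\min}(F'_X)>-\frac14$ and $\mu(Q'_X)\ge-\frac13$, so $\mu_{\min}(F_X)\ge-\frac13$.

Since $H^1(F_{n-1})=0$, the inclusion $\TET\subset F_{n-1}$ extends to a nonzero map $F_X\to F_{n-1}$. This is impossible, because $F_{n-1}$ is stable of slope $<-\frac38$.
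\end{proof}

\section{Examples}

The three parts of Theorem \ref{th:sharp} are proved in {\bf 7.1}, {\bf 7.3} and {\bf 7.4}.

\medskip\noindent
{\bf 7.1. Fibres of a three-dimensional ball quotient.} Let $M$ be the space of sextuples $(x_1,\dots,x_6)$ in $\PP^1$, modulo $PGL_2$, such that no three of $x_1,\dots,x_5$ coincide. These are the stable sextuples for the weights $\frac18(3,3,3,3,3,1)$. By \cite{DM}, $M=\mathbb B^3/\Gamma$ for a cocompact lattice $\Gamma$. The quotient map is branched exactly along the divisors $x_i=x_j$, $i<j$, with index $4$ if $j\le5$ and index $2$ if $j=6$. The cross-ratio of $x_1,\dots,x_4$ is a morphism $M\to\PP^1$; this is the forgetful map of Deraux \cite{De}. Its general fibre is $\PP^1\times\PP^1$, with coordinates $(x_5,x_6)$.

Let $Z$ be the quotient of $\mathbb B^3$ by a torsion free normal subgroup of finite index in $\Gamma$. Let $X$ be a connected component of a general fibre of $Z\to\PP^1$. It is smooth, its normal bundle is trivial, and $K_X$ is ample. It is a Galois cover of $\PP^1\times\PP^1$, so
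$$
K_X\equiv P_1+P_2,
$$
where $P_1$ and $P_2$ are positive rational multiples of the pull-backs of the lines $x_5=\mathrm{const}$ and $x_6=\mathrm{const}$.

Put $W=\Omega_Z|_X$. Let $\VV=\widehat W$ be the Higgs bundle defined by the conormal sequence
\begin{equation}\label{conormal}
0\to\OO_X\to W\to\OM\to0 .
\end{equation}
It is the restriction of the uniformizing Higgs bundle $\Omega_Z\oplus\OO_Z$, so it carries a projectively flat harmonic metric. By \cite{Si}, $\VV$ is polystable for every polarization and equality holds in (F3). Equality means $\tau_X=K_X^2/4$, that is, $\alpha_X=\frac38$. The sequence \eqref{conormal} does not split, since otherwise $\OO_X$ would be a Higgs quotient of $\VV$. So $H^1(\TET)\ne0$.

For rational $\lambda\in(0,1]$ consider the normalized polarization $H=\frac{1+\lambda}{2\lambda}(P_1+\lambda P_2)$. A direct computation gives
\begin{equation}\label{H'}
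t=\frac\lambda{(1+\lambda)^2},\qquad H':=\frac14K_X-\frac t2H\equiv\frac{\lambda P_1+P_2}{4(1+\lambda)},\qquad H'^2=\frac{t^2}4H^2 .
\end{equation}
In particular $H'$ is ample.

\begin{lem}
The bundle $\OM$ is $H$-stable.
\end{lem}

\begin{proof}
It is $K_X$-stable, so by convexity it is enough to prove semistability for all $\lambda$. Suppose that $L$ is a maximal destabilizing subsheaf. It is invariant under the Galois group, whose order we call $g$. As $P_1+\lambda P_2=\lambda K_X+(1-\lambda)P_1$, we have $L\cdot P_1>\frac12K_X\cdot P_1$.

Let $C$ be the preimage of a general line $x_5=\mathrm{const}$. It is a smooth Galois cover of this line, possibly disconnected, branched at five points with index $2$. So $K_X\cdot C=\deg\omega_C=g/2$, and every orbit in $C$ has at least $g/2$ points.

The conormal bundle of $C$ is trivial and $L$ has positive degree on each component. So $L|_C\to\omega_C$ is nonzero on each component. Its divisor of zeros is invariant and has degree $<g/4$, hence is empty. Thus $(K_X-L)\cdot P_1=0$. But $\OM/L$ is a Higgs quotient of $\VV$, and $P_1$ is a limit of ample classes. So $(K_X-L)\cdot P_1\ge\frac14K_X\cdot P_1>0$, a contradiction.
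\end{proof}

\begin{lem}\label{lem:opt}
Let $G\to\OM$ be a map from a torsion free sheaf with $\mu_{\min}(G)>0$ whose kernel has $\mu_{\max}\le0$. Then $e(G)\le t\,d(G)$.
\end{lem}

\begin{proof}
We use {\bf 2.2} with $(p,q)=(0,t)$. Then $\ell=e-td$, and by \eqref{H'} we have $v(\VV)=H'$ and $H'^2=R^2H^2$. Call a map of Higgs sheaves $A\to\VV$ {\it admissible} if all Higgs HN slopes of $A$ are $>0$ and all those of the kernel are $\le0$.

Suppose that $\ell(G)>0$. The sheaf $G\times_{\OM}W$ is an extension of $G$ by $\OO_X$. The associated Higgs sheaf maps to $\VV$ with the same kernel as $G\to\OM$. It has $\ell>0$, and its slopes are nonnegative. An HN factor of slope $0$ has $\ell\le0$ by (F3). Removing this factor if there is one, we obtain an admissible map with $\ell(A)>0$.

For any admissible map, the semistability of $\VV$ gives $d(A)\le1$, and (F3) then gives $\ell(A)\le e(A)\le d(A)^2\le1$. The values of $\ell$ form a discrete set. So we may choose an admissible map with $\ell(A)>0$ maximal. Let $N$ be its kernel and $I$ its image; $I\ne0$ by the conditions on slopes.

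If $A_i$ and $N_i$ are terms of the HN filtrations of $A$ and $N$, then $A_i\to\VV$ and $A/N_i\to\VV$ are admissible. So $\ell(A/A_i)\ge0$ and $\ell(N_i)\ge0$. Lemma \ref{lem:position} and the Hodge index theorem give $v(A)\cdot H'>H'^2$, and $v(N)\cdot H'<0$ if $N\ne0$. Hence
$$
v(I)\cdot H'>H'^2=v(\VV)\cdot H' .
$$
This contradicts the $H'$-semistability of $\VV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}, 1)]
The object $\TET[1]$ is unstable on $D_H$ by Lemma \ref{lem:DH}. Let $(b,c)\in\Pi_H^+\setminus D_H$, put $\beta=-b$, and attach $p,q,\ell$ to $s=s(b,c)\le t$. From $\ell(\OM)=0$ we get $t=p+q-2pq$. So $q>0$ and $2pq=s-t\le0$, whence $p\le0$.

If $\OM$ is unstable, a subobject $G$ maximizing $\ell$ has $\ell(G)>0$. By Lemma \ref{lem:max} it satisfies the hypotheses of Lemma \ref{lem:opt}, and $d(G)\le r(G)/2$. But then
$$
e(G)>s\,d(G)-pq\,r(G)\ge(s-2pq)\,d(G)=t\,d(G),
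$$
a contradiction. So the unstable locus is $D_H$.

Now take $H=K_X$ and a point of $D_H$ with $b$ near $0$. By Theorem \ref{th:HN}, $G_1$ has rank $2$ or $3$. Suppose that the rank is $2$. Since $K_X^2\,d(G_1)$ is an integer, \eqref{dlow} gives $d(G_1)\ge\frac34$. By Lemma \ref{lem:DH} we have $H^1(G_1^*)=0$, so $G_1\to\OM$ lifts to $W$. Then $\widehat{G_1}$ is a Higgs subsheaf of $\VV$ of slope $\ge\frac14=\mu(\VV)$.

By polystability, its saturation has a complement, which is a Higgs line bundle of slope $\frac14$. The Higgs field is nilpotent, so it vanishes on this line bundle. But $\ker\theta\cong\OO_X^{\oplus2}$ contains no line bundle of positive slope. Hence the rank is $3$.
\end{proof}

\noindent
{\bf 7.2. Hirzebruch's surface.} Let $Y$ be the normalization of the quintic del Pezzo surface $\overline M_{0,5}$ in the field generated by the fifth roots of all units on $M_{0,5}$. It is a smooth compact ball quotient \cite{Hi}. The five cross-ratios lift to morphisms $u_1,\dots,u_5$ from $Y$ to the genus two curve $B$ with equation $y^5=x(x-1)$. No curve is contracted by all the $u_i$, because the five fibre classes on $\overline M_{0,5}$ add up to twice the anticanonical class.

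Let $\pi:X\to Y$ be finite and surjective, so that $\pi^*\Omega_Y\subset\OM$. Let $T'$ be a torsion quotient of $\pi^*\Omega_Y$ whose kernel has $\mu_{\min}\ge0$ with respect to $\pi^*K_Y$. For this polarization $x=d(T')$ lies in $[0,1]$, and Lemma \ref{lem:rk2} gives $e(T')\ge\frac13(1-(1-x)^2)\ge\frac x3$. That is,
\begin{equation}\label{ball}
2ch_2(T')\ge\tfrac13\,\pi^*K_Y\cdot c_1(T').
\end{equation}
The bundle $\pi^*\Omega_Y$ is $\pi^*K_Y$-semistable, so by \eqref{mumin} the condition on the kernel holds whenever $x\le\frac12$. In particular, if $K_X^2\le2(\pi^*K_Y)^2$, then \eqref{ball} holds for the image of $\pi^*\Omega_Y$ in any sheaf $T$ from the definition of $s_{K_X}$, provided $K_X-\pi^*K_Y$ is nef.

\medskip\noindent
{\bf 7.3. Proof of Theorem \ref{th:sharp}, 2).} We use Sommese's base changes \cite{So}. Let $Y\to B_0$ be the Stein factorization of $u_1$, with general fibre $C$. Let $B'$ be a double cover, branched at two general points, of a connected \'etale cover of $B_0$ of degree $m$. Put $X=Y\times_{B_0}B'$, with projection $\pi$ to $Y$. If $C_1,C_2$ are the two ramified fibres, then
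$$
K_X=\pi^*K_Y+C_1+C_2,\qquad\OM/\pi^*\Omega_Y\cong\OO_{C_1}\oplus\OO_{C_2}.
$$
So $K_X$ is ample, $\tau_X=\frac13(\pi^*K_Y)^2$, and $3c_2(X)-K_X^2=2K_Y\cdot C$ does not depend on $m$. The dual sequence
$$
0\to\TET\to\pi^*\Theta_Y\to\OO_{C_1}\oplus\OO_{C_2}\to0
$$
shows that $h^1(\TET)\ge2$. For large $m$, Theorem \ref{th:exact} gives $s_{K_X}\le0$.

Let $T$ be as in the definition of $s_{K_X}$, and let $T'$ be the image of $\pi^*\Omega_Y$ in $T$. For large $m$ we have $ch_2(T')\ge0$ by \eqref{ball}. The sheaf $T/T'$ is a quotient of $\OO_{C_1}\oplus\OO_{C_2}$, so $ch_2(T/T')\ge0$. Hence $s_{K_X}=0$. \qed

\medskip\noindent
{\bf 7.4. Proof of Theorem \ref{th:sharp}, 3).} Embed $B$ in its Jacobian $J$, with flat coordinates $z,w$ and theta divisor $\vartheta$. We claim that $a=\sum_{i=1}^5h^iu_i:Y\to J$ is finite for every large integer $h$.

The form $a^*(dz\wedge dw)$ is a polynomial in $h$ whose coefficient of $h^3$ is $(u_1+u_2)^*(dz\wedge dw)\ne0$. So $a$ is generically finite for large $h$. An integral curve $C$ contracted by $a$ then lies in a canonical divisor, so $K_Y\cdot C\le K_Y^2$. The integers $\deg(u_i|_C)$ are therefore bounded independently of $h$, and they are not all zero. Up to a fixed constant, they are the squared $L^2$-norms of the differentials $du_i$ on $C$. For large $h$ the last nonzero term of $\sum h^i\,du_i|_C$ dominates the others. So $C$ is not contracted, which proves the claim.

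Fix such an $a$. Let $X$ be a connected component of a general fibre of
$$
Y\times Y\to J,\qquad(y_1,y_2)\mapsto a(y_1)-m\,a(y_2).
$$
It is a smooth surface, and both projections $\pi_i:X\to Y$ are finite and surjective. Put $\Omega_i=\pi_i^*\Omega_Y$ and $K_i=\pi_i^*K_Y$. The conormal sequence
$$
0\to\OO_X^{\oplus2}\to\Omega_1\oplus\Omega_2\to\OM\to0
$$
does not split, since its middle term is ample. So $H^1(\TET)\ne0$. It also shows that $K_X=K_1+K_2$ is ample and $\tau_X=\frac13(K_1^2+K_2^2)$.

The class $a^*\vartheta$ is ample, and $\pi_1^*a^*\vartheta\equiv m^2\pi_2^*a^*\vartheta$. So there is $\kappa\ge1$, independent of $m$, such that $\kappa m^2K_2-K_1$ and $\kappa K_1-m^2K_2$ are nef. For $H=K_X$ this gives
$$
0<1-3t=\frac{2K_1\cdot K_2}{K_X^2}\le\frac{2\kappa}{m^2}.
$$
Thus $\alpha_X\to\frac13$. Also $K_X^2\le2K_1^2$ for large $m$, and $2\kappa m^2K_i-K_X$ is nef for $i=1,2$.

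Let $T$ be as in the definition of $s_{K_X}$. Let $T_1$ be the image of $\Omega_1$ in $T$, and put $T_2=T/T_1$. Inequality \eqref{ball} holds for $T_1$ when $m$ is large. The sheaf $T_2$ is a quotient of $\OM/\Omega_1\cong\Omega_2/\OO_X^{\oplus2}$. So the kernel of $\Omega_2\to T_2$ is generically generated by global sections, and \eqref{ball} holds for $T_2$ too. Therefore
$$
2ch_2(T)\ge\tfrac13\big(K_1\cdot c_1(T_1)+K_2\cdot c_1(T_2)\big)\ge\frac{K_X\cdot c_1(T)}{6\kappa m^2}.
$$
By \eqref{rho} we have $0<\rho(t)\le1-3t$. Hence
$$
s_{K_X}\ge\frac1{6\kappa m^2}\ge\frac{\rho(t)}{12\kappa^2}>0,
$$
and the proof is complete. \qed

\end{document}
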